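\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{nc}{Necessary Condition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\cl}{\operatorname{cl}}
\title{Four-connected triangulations of planar point sets in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a set of $n$ points in the plane, no three collinear, has a 4-connected triangulation, and of constructing one. The best previous algorithm, due to Diwan, Ghosh and Roy, takes $O(n^3)$ time. We give a deterministic algorithm that takes $O(n\log n)$ time. This is optimal: in the algebraic computation tree model, the decision problem alone requires $\Omega(n\log n)$ time, even when the convex hull is a quadrilateral. Our construction also gives a new and shorter proof of a matching characterization of the point sets that have such a triangulation.
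\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge 5$ points in the plane in \emph{general position}, that is, with no three on a line. A \emph{triangulation} of $P$ is a subdivision of the convex hull $CH(P)$ into triangles whose vertices are exactly the points of $P$. It is \emph{4-connected} if its graph stays connected after the removal of any three vertices. In this paper, we show that the complexity of finding a 4-connected triangulation of $P$, or reporting that there is none, is $\Theta(n\log n)$.

Let $h$ be the number of vertices of $CH(P)$, which we call \emph{hull vertices}. The other points are \emph{interior}, and they form the set $P'$. In a triangulation, a \emph{chord} is an edge between two nonconsecutive hull vertices, and a \emph{2-chord} is a path of length two that joins such vertices through an interior point. A \emph{complex triangle} is a 3-cycle with points of $P$ both inside and outside it. These are the only obstacles to 4-connectivity, as shown by Laumond \cite{laumond} and Dey et al. \cite{dey}.

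\begin{lemma}\label{conn}
A triangulation of $P$ is 4-connected if and only if it has no chord, no 2-chord and no complex triangle.
\end{lemma}

Dey et al. \cite{dey} settled the case of a triangular hull.

\begin{theorem}\label{three}
If $h=3$, then $P$ has a 4-connected triangulation unless the removal of some hull vertex leaves a set in convex position. The triangulation can be constructed in $O(n\log n)$ time.
\end{theorem}

For arbitrary $h$, Garc\'ia et al. \cite{ghtv} gave a necessary condition that is sufficient in some cases. Diwan, Ghosh and Roy \cite{dgr} found a complete characterization in terms of a maximum matching between the two outermost convex layers of $P$. It has since been applied to almost empty monochromatic polygons \cite{mono}. They also obtained the following bound, which to our knowledge has not been improved.

\begin{theorem}
In $O(n^3)$ time one can construct a 4-connected triangulation of $P$ or report that none exists.
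\end{theorem}

We take two ideas from \cite{dgr}: a matching condition, and an \emph{inner cycle} that passes through all of $P'$. In \cite{dgr} this cycle is produced by up to $n^2$ local modifications, each taking linear time. We construct it directly, and our proofs do not depend on those in \cite{dgr}.

Our algorithm runs on the real RAM. It uses linear-time selection and the standard $O(n\log n)$ algorithms for convex hulls and for triangulating a simple polygon \cite{ps}. It also uses the following data structure, see Hershberger and Suri \cite{hs} or Brodal and Jacob \cite{bj}.

\begin{theorem}\label{hull}
The convex hull of a set of $k$ points can be maintained under deletions in $O(k\log k)$ total time, so that the two neighbours of a given vertex of the current hull can be found in $O(\log k)$ time.
\end{theorem}

In Section \ref{secnc} we state the necessary condition, and in Section \ref{sectest} we test it. In Section \ref{secdist} we distribute the points inside $CH(P')$ among the edges of $CH(P')$. In Section \ref{seccycle} we replace each edge by a path through its points, which gives the inner cycle. In Section \ref{sectri} we complete the triangulation and obtain the main theorems. The lower bound is proved in Section \ref{seclow}, and Section \ref{secend} contains some remarks. From now on we assume $h\ge4$, so every 3-cycle with a point inside it is a complex triangle.

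\section{A necessary condition}\label{secnc}

We say that a point $c$ \emph{sees} $xy$ if $c$ lies strictly to the right of the line directed from $x$ to $y$. Observe that if $c$ sees $yu$ and $yv$, then $c$ sees $yx$ for every $x\neq y$ in the convex cone with apex $y$ spanned by $u$ and $v$.

When $|P'|\ge3$, let $K=CH(P')$, and let $a_0,\dots,a_{m-1}$ be its vertices in counterclockwise order. Put $a_{j+m}=a_j$ and $e_j=a_ja_{j+1}$. The points of $P$ in the interior of $K$ are called \emph{deep}. They form a set $D$ of size $d$. Consider the bipartite graph that joins each hull vertex to the edges $e_j$ that it sees, and let $\mu$ be the size of a maximum matching in it. The following is the third necessary condition of \cite{dgr} with the roles of vertices and edges exchanged.

\begin{nc}\label{nc}
If $P$ has a 4-connected triangulation, then $|P'|\ge3$ and $\mu+d\ge h$.
\end{nc}
\begin{proof}
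For a hull vertex $c$, let $y(c)$ be the third vertex of the face on the hull edge that leaves $c$ counterclockwise. There is no chord, so $y(c)\in P'$. There is no 2-chord, so no interior point has three hull neighbours, and the points $y(c)$ are distinct. Hence $|P'|\ge h$, and at least $h-d$ of these points are vertices of $K$. It suffices to show that $y(c)=a_j$ implies that $c$ sees $e_{j-1}$.

Let $W$ be the cone with apex $a_j$ spanned by $a_{j-1}$ and $a_{j+1}$. It contains $P'$ and its angle is less than $\pi$. So $a_j$ has a neighbour $c'\notin W$, and $c'$ is a hull vertex. Suppose that $c\in W$. Then $cc'$ is a hull edge, and an edge of $K$ at $a_j$ enters the triangle $ca_jc'$. This edge cannot cross $cc'$, so it ends inside the triangle, which is therefore complex. Thus $c\notin W$, and $c$ sees $e_{j-1}$ or $e_j$.

If $c$ does not see $e_{j-1}$, then it sees both $a_ja_{j-1}$ and $a_ja_{j+1}$, and hence $a_jx$ for all $x\in P'\setminus\{a_j\}$. However, $c$ has degree at least four and there is no chord. So the neighbour $x$ that follows $a_j$ counterclockwise around $c$ is interior, and $c$ sees $xa_j$. This is a contradiction.
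\end{proof}

\section{An algorithm for testing the necessary condition}\label{sectest}

Let $\Gamma$ be the boundary of $CH(P)$. Parametrize it counterclockwise by a piecewise linear map $\gamma:\mathbb R\to\Gamma$ of period $h$ that sends the integers to the hull vertices. For a point $a$ inside $\Gamma$ and an angle $\varphi\in\mathbb R$, let $t(a,\varphi)$ be a parameter of the point where the ray from $a$ in direction $\varphi$ meets $\Gamma$, chosen continuously in $(a,\varphi)$. Then $t$ is increasing in $\varphi$, and $t(a,\varphi+2\pi)=t(a,\varphi)+h$. It does not change when $a$ moves along a line of direction $\varphi$. The part of $\Gamma$ to the right of this line has the parameters between $t(a,\varphi-\pi)$ and $t(a,\varphi)$.

Let $\varphi_j$ be the direction of $e_j$, chosen so that $\varphi_{j-1}<\varphi_j<\varphi_{j-1}+\pi$. Put $\alpha_j=t(a_j,\varphi_j-\pi)$ and $\beta_j=t(a_j,\varphi_j)$. Since both $e_{j-1}$ and $e_j$ contain $a_j$, we have
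\[
\alpha_{j-1}<\alpha_j<\beta_{j-1}<\beta_j<\alpha_{j-1}+h,\qquad \alpha_{j+m}=\alpha_j+h,\qquad \beta_{j+m}=\beta_j+h .
\]
Each of these numbers is found by a binary search on $\Gamma$, and the inequalities determine the multiple of $h$ to be added. Let $l_j$ and $r_j$ be the smallest and largest integers in $(\alpha_j,\beta_j)$. They exist because some hull vertex sees $e_j$, and they are nondecreasing in $j$. The hull vertices that see $e_j$ are $\gamma(l_j),\dots,\gamma(r_j)$.

Let $\cl(s;l,r)$ denote the point of $[l,r]$ closest to $s$. We call this operation \emph{clamping}. The next lemma is a form of greedy matching in circular convex bipartite graphs \cite{lb}.

\begin{lemma}\label{match}
In $O(n\log n)$ time one can compute $\mu$ and a nondecreasing sequence of integers $f_j\in[l_j,r_j]$ with $f_{j+m}=f_j+h$, such that there are exactly $\mu$ distinct points $\gamma(f_j)$.
\end{lemma}
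\begin{proof}
Use the recurrence $f_j=\cl(f_{j-1}+1;l_j,r_j)$. Composing its steps for $j=1,\dots,m$ gives $f_m=\cl(f_0+m;L,R)$ for integers $L\le R$, which are found in $O(m)$ time. Take $f_0=R-h$ if $m\ge h$, and $f_0=L-h$ otherwise. Then $f_m=f_0+h$, so the sequence extends periodically. It is nondecreasing because $f_{j-1}\le r_{j-1}\le r_j$.

Match $e_j$ to $\gamma(f_j)$ whenever $f_j>f_{j-1}$. This matching covers exactly the hull vertices $\gamma(f_j)$. To show that it is maximum, we may assume that some hull vertex is unmatched. Let $e_j$ be an unmatched edge, so that $f_j=r_j$. Let $i\le j$ be the largest index with $f_i>f_{i-1}+1$, so that $f_i=l_i$. The edges $e_i,\dots,e_j$ are seen only by $\gamma(f_i),\gamma(f_i+1),\dots,\gamma(f_j)$, and each of these vertices is matched to one of these edges. Hence no augmenting path starts at $e_j$.
\end{proof}

So Necessary Condition \ref{nc} can be tested in $O(n\log n)$ time. Until the end of the construction we assume that it holds.

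Form a multiset of integers from all the $f_j$ with their multiplicities, one copy of every other integer, and $\mu+d-h$ further copies of each multiple of $h$. One period contains $m+(h-\mu)+(\mu+d-h)=N$ elements, where $N=|P'|$. Sort the multiset as $(s_i)_{i\in\mathbb Z}$, with $s_{i+N}=s_i+h$, and call the points $c_i=\gamma(s_i)$ \emph{viewpoints}. They have two properties.
\begin{enumerate}
\item[(V1)] The viewpoints $c_i$ and $c_{i+1}$ are equal or are consecutive hull vertices.
\item[(V2)] There are indices $g_j<g_{j+1}$ with $g_{j+m}=g_j+N$ and $\alpha_j<s_{g_j}<\beta_j$, namely the positions of the $f_j$.
\end{enumerate}
Our aim is a simple counterclockwise polygon $x_1x_2\dots x_N$ on $P'$ such that $c_i$ sees $x_{i-1}x_i$ for every $i$, where $x_{i+N}=x_i$. We call it an \emph{inner cycle}.

\section{Distribution of the deep points}\label{secdist}

We shall place $a_j$ at some position $j+\sigma_j$ on the inner cycle, so that $\sigma_{j+1}-\sigma_j$ deep points come between $a_j$ and $a_{j+1}$. It is known that the points in a convex polygon can be divided among its edges, in prescribed numbers, by convex regions \cite{gt,aur}. Here the numbers cannot be prescribed, because the points that an edge may use depend on the viewpoints it receives. We find the numbers and the regions together, by solving a more general problem that is suited to recursion.

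An \emph{instance} consists of the following data. Within an instance, $a_j$, $m$, $D$ and $d$ refer to that instance.
\begin{enumerate}
\item[(I1)] A set $X$ in general position, consisting of $m\ge3$ \emph{corners} $a_0,\dots,a_{m-1}$ and a set $D$ of $d$ other points. The corners are some of the vertices of $CH(X)$, in counterclockwise order. The points of $X\setminus\{a_j\}$ lie in an angle less than $\pi$ at $a_j$. Their counterclockwise order in this angle is the \emph{order at $a_j$}.
\item[(I2)] For each $j\in\mathbb Z$, integers $A_j\le B_j$ and an integer function $\rho_j:X\setminus\{a_j\}\to[A_j,B_j]$ that is nondecreasing in the order at $a_j$. Replacing $j$ by $j+m$ adds $d$ to $A_j$, $B_j$ and $\rho_j$.
\end{enumerate}
A side $a_ja_{j+1}$ is \emph{closed} if $A_j=B_j=A_{j+1}=B_{j+1}$. A \emph{schedule} is a nondecreasing sequence of integers $\sigma_j\in[A_j,B_j]$ with $\sigma_{j+m}=\sigma_j+d$. We require one more property of an instance.
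\begin{enumerate}
\item[(I3)] Every side is an edge of $CH(X)$ or is closed, and a schedule exists.
\end{enumerate}
A \emph{solution} is a schedule together with a partition of $D$ into sets $D_0,\dots,D_{m-1}$ such that
\begin{enumerate}
\item[(S1)] $|D_j|=\sigma_{j+1}-\sigma_j$,
\item[(S2)] $\rho_j(x)\le\sigma_j$ and $\sigma_{j+1}\le\rho_{j+1}(x)$ for all $x\in D_j$, and
\item[(S3)] the regions $R_j=CH(D_j\cup\{a_j,a_{j+1}\})$ have pairwise disjoint interiors.
\end{enumerate}

The \emph{initial instance} has $X=P'$, and its corners are the vertices of $K$. For $x\in P'\setminus\{a_j\}$, let $\psi\in[\varphi_j-\pi,\varphi_{j-1}]$ be the direction from $x$ to $a_j$, and put $\theta_j(x)=t(a_j,\psi)\in[\alpha_j,\beta_{j-1}]$. By general position, none of $\theta_j(x)$, $\alpha_j$ and $\beta_j$ is an integer. With $\iota(\theta)=\max\{i:s_i<\theta\}$, define
\[
A_j=\iota(\alpha_j)-j,\qquad B_j=\iota(\beta_{j-1})-j,\qquad \rho_j(x)=\iota(\theta_j(x))-j .
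\]

\begin{lemma}\label{initial}
These data form an instance, and $\rho_j(x)$ can be compared with a given integer in constant time. In any solution, if $j+\sigma_j<i\le j+1+\sigma_{j+1}$, then $\alpha_j<s_i<\beta_j$, and $c_i$ sees both $a_jx$ and $xa_{j+1}$ for all $x\in D_j$.
\end{lemma}
\begin{proof}
Properties (I1) and (I2) are immediate, and all sides are edges of $K$. Define $\sigma_j$ by $j+\sigma_j=\max\{g_{j-1},\iota(\alpha_j)\}$. By (V2), we have $\sigma_j\in[A_j,B_j]$ and $j+\sigma_j<g_j\le j+1+\sigma_{j+1}$. So this is a schedule.

Since $\psi+\pi\ge\varphi_j$ and $\psi-\pi\le\varphi_{j-1}-\pi$, the description of the two sides of a line in Section \ref{sectest} gives
\begin{equation}\label{sees}
\theta_j(x)<s_i<\beta_j\ \Rightarrow\ c_i\text{ sees }a_jx,\qquad
\alpha_{j-1}<s_i<\theta_j(x)\ \Rightarrow\ c_i\text{ sees }xa_j .
\end{equation}
If $A_j<z\le B_j$, then $\alpha_j<s_{j+z}<\beta_{j-1}$. By (\ref{sees}), $\rho_j(x)\ge z$ holds exactly when $c_{j+z}$ sees $xa_j$. For other integers $z$ the comparison is trivial.

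Finally, let $i$ be as in the statement. The bounds $\sigma_j\ge A_j$ and $\sigma_{j+1}\le B_{j+1}$ give $\alpha_j<s_i<\beta_j$. For $x\in D_j$, (S2) gives $\theta_j(x)<s_i<\theta_{j+1}(x)$. Now apply (\ref{sees}) at $a_j$ and at $a_{j+1}$.
\end{proof}

Every function $\rho_j$ that arises below is obtained from an initial one by adding a constant and clamping. So it has a description of constant size, it can be compared with an integer in $O(1)$ time, and it can be evaluated in $O(\log n)$ time by binary search.

An instance is \emph{normal} if $A_j$ and $B_j$ are nondecreasing in $j$.

\begin{lemma}\label{normal}
In $O(m)$ time, an instance can be replaced by a normal instance on the same points, every solution of which solves the given instance.
\end{lemma}
\begin{proof}
Put $A_j^*=\max_{i\le j}A_i$ and $B^*_j=\min_{i\ge j}B_i$. These are found by scanning two periods. Every schedule satisfies $A_j\le A^*_j\le\sigma_j\le B^*_j\le B_j$. So the schedules are unchanged, and closed sides remain closed. Put $\rho_j^*(x)=\cl(\rho_j(x);A_j^*,B_j^*)$.

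Take a solution of the new instance, and let $x\in D_j$. Then $\sigma_j<\sigma_{j+1}\le B^*_{j+1}$. Suppose that $\rho_j(x)>\sigma_j$. Then $B_j>\sigma_j$, and so $B^*_j=\min\{B_j,B^*_{j+1}\}>\sigma_j$. This gives $\rho^*_j(x)>\sigma_j$, contradicting (S2). Hence $\rho_j(x)\le\sigma_j$. Symmetrically, $\sigma_{j+1}\le\rho_{j+1}(x)$.
\end{proof}

\begin{lemma}\label{triangle}
A normal instance with $m=3$ can be solved in $O(d+1)$ time if it has a closed side, and in $O((d+1)\log n)$ time otherwise.
\end{lemma}
\begin{proof}
Suppose that a side, say $a_1a_2$, is closed, with $A_1=B_1=A_2=B_2=z$. Since a schedule exists, $A_0\le z$ and $z-d\le B_0$. Let $p_1,\dots,p_d$ be the points of $D$ in the order at $a_0$. Let $k$ be the largest index with $\rho_0(p_k)\le z-k$, or $k=0$ if there is none. If $k<d$, then $\rho_0(p_{k+1})\ge z-k$. In all cases $z-k\in[A_0,B_0]$. Put
\[
\sigma_0=z-k,\quad \sigma_1=\sigma_2=z,\quad D_0=\{p_1,\dots,p_k\},\quad D_1=\emptyset,\quad D_2=D\setminus D_0 .
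\]
Then (S1) and (S2) hold. If $D_0$ and $D_2$ are both nonempty, then their sides are not closed. So they are edges of $CH(X)$, and a line through $a_0$ separates $R_0$ from $R_2$. This proves (S3). The condition defining $k$ is monotone. Hence $k$ and $D_0$ are found in linear time, without sorting, by repeatedly testing the median and discarding half of the candidates.

Now suppose that no side is closed, so that $D$ lies inside the triangle. Sort $D$ in the order at each corner. We maintain a schedule $\sigma$ and, for each $j$ modulo $3$, an initial segment $F_j$ of $D$ in the order at $a_j$. Put $D_j=F_j\setminus F_{j+1}$ and $Z=F_0\cap F_1\cap F_2$. The invariants are the following.
\begin{enumerate}
\item[(a)] $F_0\cup F_1\cup F_2=D$. Equivalently, $D_0,D_1,D_2,Z$ partition $D$.
\item[(b)] $\rho_j(x)\le\sigma_j$ for $x\in F_j$, and $\rho_j(x)\ge\sigma_j$ for $x\in D\setminus F_j$.
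\item[(c)] $\sigma_{j+1}-\sigma_j\ge|D_j|$.
\end{enumerate}
They hold initially with $F_j=D$ and $\sigma_j=B_j$. While $Z\neq\emptyset$, we perform the following step.

Let $L_j$ be the value of $\rho_j$ at the last point of $F_j$, and set
\[
\sigma_j:=\max\{L_j,\ L_{j-1}+|D_{j-1}|,\ L_{j-2}+|D_{j-2}|+|D_{j-1}|\} .
\]
By (b) and (c), no $\sigma_j$ increases. Since also $\sigma_j\ge L_j$, (b) still holds and $\sigma_j\in[A_j,B_j]$. Invariant (c) follows from the formula and from $L_{j-2}+|D_0|+|D_1|+|D_2|\le L_{j-2}+d=L_{j+1}$.

As $Z\ne\emptyset$, there is a $j$ with $\sigma_j-\sigma_{j-1}>|D_{j-1}|$. For this $j$ the last two terms of the maximum are less than $\sigma_j$, so $\sigma_j=L_j$. Remove the last point $x$ from $F_j$. This preserves (b). It preserves (c) because only $D_{j-1}$ can grow, and by at most one.

Suppose that (a) now fails, so that $x$ is in none of the three segments. Then $x$ was not in $Z$, so $Z$ still contains a point, and this point precedes $x$ at all three corners. In barycentric coordinates $(\xi_0,\xi_1,\xi_2)$, the order at $a_i$ is the order of the ratios $\xi_{i+2}/\xi_{i+1}$. The product of these three ratios is $1$ for every point, which gives a contradiction.

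After at most $3d$ steps, each taking $O(\log n)$ time, $Z$ is empty. Both sides of (c) then sum to $d$, so (S1) holds. Invariant (b) gives (S2). Since $D_j\subseteq F_j$ and $D_{j-1}\cap F_j=\emptyset$, a line through $a_j$ separates $R_{j-1}$ from $R_j$. This gives (S3).
\end{proof}

\begin{lemma}\label{split}
Given a normal instance and any diagonal of the polygon formed by its corners, the instance can be solved by successively solving two instances, one on each of the two resulting polygons, with $O(m+d+\log n)$ additional time.
\end{lemma}
\begin{proof}
Let the diagonal be $a_ua_w$, where $u<w<u+m$. Let $D'$ be the set of points of $D$ to the right of $a_ua_w$, which is the side containing $a_{u+1},\dots,a_{w-1}$. Put
\[
\delta(u,w)=|D'|-\bigl(\rho_w(a_u)-\rho_u(a_w)\bigr).
\]
By (I2), $\delta(u,w)+\delta(w,u+m)=0$. So, after exchanging the two sides if necessary, we may assume $\delta(u,w)\ge0$.

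The first instance has the corners $a_u,\dots,a_w$ and the points $D'$. For $u\le j\le w$ it inherits $A_j$, $B_j$ and $\rho_j$, except that $B_u$ becomes $\rho_u(a_w)$ and $A_w$ becomes $\rho_w(a_u)$. These data are extended to all indices as in (I2), with increment $|D'|$. By monotonicity, the restricted functions take their values in the new intervals. The new side $a_wa_u$ is an edge of the new convex hull, and the old sides still satisfy (I3). Consider the values
\[
\sigma_u=\rho_u(a_w),\qquad \sigma_j=\max\{\sigma_u,A_j\}\ \ (u<j<w),\qquad \sigma_w=\max\{\sigma_u,\rho_w(a_u)\}.
\]
By normality they are nondecreasing and lie in their intervals. Also $\sigma_w-\sigma_u\le|D'|$, because $\delta(u,w)\ge0$. So a schedule exists.

Solve the first instance. From now on, let $\sigma_u,\dots,\sigma_w$ be the values in its solution, and let $E$ be the set given to the new side $a_wa_u$. Put $\sigma_{u+m}=\sigma_u+d$ and $D''=(D\setminus D')\cup E$. Then $|D''|=\sigma_{u+m}-\sigma_w$. Moreover,
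\begin{equation}\label{ends}
\rho_w(x)\le\sigma_w\quad\text{and}\quad\sigma_u\le\rho_u(x)\qquad\text{for all }x\in D''.
\end{equation}
For $x\in E$ this is (S2). For $x\in D\setminus D'$, monotonicity gives $\rho_w(x)\le\rho_w(a_u)\le\sigma_w$ and $\sigma_u\le\rho_u(a_w)\le\rho_u(x)$.

The second instance has the corners $a_w,\dots,a_{u+m}$ and the points $D''$. For $w<j<u+m$ it inherits the data. For $j\in\{w,u+m\}$ we set $A_j$, $B_j$ and $\rho_j$ equal to the constant $\sigma_j$. The new side is closed because $|D''|=\sigma_{u+m}-\sigma_w$, and the old sides still satisfy (I3). By normality, the values $\max\{\sigma_w,A_j\}$ for $w<j<u+m$ give a schedule.

Solve the second instance. Its new side receives no point. Hence the two solutions combine into a schedule and a partition of $D$ that satisfy (S1). Property (S2) is inherited, except at the two corners where $\rho_j$ was made constant, and there it follows from (\ref{ends}).

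It remains to check (S3). Since $a_u$ and $a_w$ are vertices of $CH(X)$, their line meets $CH(X)$ only in the segment $a_ua_w$. So the part of the convex hull of the second instance on the right of this line is $CH(E\cup\{a_u,a_w\})$. The other regions of the first solution lie on the right of the line and avoid the interior of this part. Therefore they overlap no region of the second solution.
\end{proof}

\begin{lemma}\label{dist}
The initial instance can be solved in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Fix a triangulation of $K$ as follows. A polygon $a_l\dots a_r$ with $r-l\ge2$ receives the triangle $a_la_va_r$, where $v=\lfloor(l+r)/2\rfloor$, and $a_l\dots a_v$ and $a_v\dots a_r$ are treated recursively. We start with $l=0$ and $r=m-1$. The dual tree, rooted at the first triangle, has depth $O(\log m)$.

An instance on $a_l\dots a_r$ is split along $a_la_v$ by Lemma \ref{split}, and the part containing $a_la_va_r$ is split along $a_va_r$. A split is omitted if the segment is not a diagonal. These at most three instances containing $a_la_va_r$ are \emph{charged} to this triangle. Every instance is first made normal by Lemma \ref{normal}, and triangles are solved by Lemma \ref{triangle}. There are $O(m)$ instances, with $O(m\log m)$ corners in total.

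A deep point may occur in both halves of a split, so we must bound the number of its occurrences. In any instance containing it, a deep point $x$ lies either inside the polygon of corners or beyond exactly one side. Its \emph{entry triangle} is the triangle of this polygon that contains $x$ or that has this side, respectively. Its \emph{exit triangle} is the one having the side to which the computed solution gives $x$.

We claim that the triangles whose three-corner instances contain $x$, during the solution of this instance, form the path in the dual tree from the entry triangle to the exit triangle. We use induction on the number of corners. In a split, $x$ first goes to the half that contains its entry triangle. It occurs in the other half only if it belongs to the set $E$. In that case its path in the first half ends at the diagonal. In the second half $x$ lies beyond the diagonal, so its path starts there. The two paths join to form the required path, and the claim follows.

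Every instance containing $x$ is charged to a triangle on this path or to an ancestor of one. So $x$ occurs in $O(\log m)$ instances. Hence all normalizations, splits and triangles with a closed side take $O(n\log n)$ time in total. A triangle without a closed side involves only points lying inside it. So each deep point occurs in at most one such instance, and these also take $O(n\log n)$ time in total.
\end{proof}

\section{Construction of the inner cycle}\label{seccycle}

We now order the points given to one edge of $K$. We repeatedly delete a vertex from the convex hull of the remaining points, chosen so that the hull edges between it and the endpoint can still be given to distinct later viewpoints.

\begin{lemma}\label{path}
Let $pq$ be an edge of $K$, and let $Y$ be a set of $k-1$ deep points. Let $b_1,\dots,b_k$ be hull vertices, not necessarily distinct, in counterclockwise order on the part of $\Gamma$ to the right of $pq$. Suppose that every $b_i$ sees $px$ and $xq$ for all $x\in Y$. Then in $O(k\log(k+1))$ time one can find a non-self-intersecting path $p=y_0,y_1,\dots,y_k=q$ through $Y$ such that $b_i$ sees $y_{i-1}y_i$ for all $i$.
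\end{lemma}
\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Let $pq$ point east along the horizontal axis. Then $Y$ is above the axis and the $b_i$ are below it. From any $v\in Y\cup\{q\}$, the directions to $b_1,\dots,b_k$ form a nondecreasing sequence in $(\pi,2\pi)$. So, for $u,v\in Y\cup\{q\}$ with $u$ strictly higher than $v$, there is a number $\kappa(u,v)\in\{0,\dots,k\}$ such that $b_i$ sees $uv$ exactly when $i\le\kappa(u,v)$. The same observation gives the following.
\begin{enumerate}
\item[($*$)] If two such downward segments have a common endpoint, then the one with the smaller direction in $(\pi,2\pi)$ has the smaller or equal value of $\kappa$.
\end{enumerate}

Let $q\in X\subseteq Y\cup\{q\}$. The \emph{chain} of $X$ is the sequence $q=v_0,v_1,v_2,\dots$ obtained by walking clockwise on $CH(X)$ for as long as the height strictly increases. Its edges $v_{r+1}v_r$ are exactly the counterclockwise edges of $CH(X)$ that point strictly downward. By ($*$), $\kappa$ does not increase as we go up the chain. Label the chain by
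\[
\lambda(q)=k,\qquad \lambda(v_{r+1})=\min\{\lambda(v_r),\,\kappa(v_{r+1},v_r)\}-1 .
\]
The labels strictly decrease upward, and each depends only on the part of the chain below it.

Put $X_1=Y\cup\{q\}$. For $i=1,\dots,k$, let $y_i$ be the highest vertex of the chain of $X_i$ with label at least $i$, and put $X_{i+1}=X_i\setminus\{y_i\}$. For $i<k$ the vertex $v_1$ exists, and it has label $k-1$ because all the $b_i$ see $v_1q$. So $y_i\ne q$ for $i<k$, and $y_k=q$. We show, for $0\le i<k$, that
\begin{enumerate}
\item[(i)] $b_{i+1}$ sees $y_iy_{i+1}$, and
\item[(ii)] the segment $y_iy_{i+1}$ meets $CH(X_{i+1})$ only in $y_{i+1}$.
\end{enumerate}
The path from $y_{i+1}$ onward lies in $CH(X_{i+1})$, so (ii) implies that the path does not intersect itself.

For $i=0$, (i) holds by assumption. Let $z$ be the lower neighbour of $y_1$ on the chain of $X_1$. Since $\lambda(y_1)\ge1$, the vertex $b_2$ sees $y_1z$. It also sees $py_1$. So the directions from $y_1$ to $p$, $b_2$ and $z$, which all lie in $(\pi,2\pi)$, increase in this order. Hence $p$ sees the hull edge $y_1z$, which gives (ii).

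Now let $i\ge1$. Write $x=y_i$ and $y=y_{i+1}$, and let $w$ be the lower neighbour of $x$ on the chain of $X_i$. Since $\lambda(x)\ge i$, we have $\lambda(w)\ge i+1$, and $b_{i+1}$ sees $xw$. The chains of $X_i$ and $X_{i+1}$ agree up to $w$, with the same labels. So $y$ is $w$ or is higher than $w$. If $y=w$, then (i) holds, and (ii) holds because $xw$ is an edge of $CH(X_i)$.

Suppose that $y\ne w$. Let $w'$ be the upper neighbour of $w$ on the chain of $X_{i+1}$, so that $\lambda(w')\ge i+1$. The point $w'$ lies to the left of $xw$, so $\kappa(w',w)\le\kappa(x,w)$ by ($*$). Therefore $\lambda(x)\ge\lambda(w')\ge i+1$.

If $x$ has an upper neighbour $x'$ on the chain of $X_i$, then $\lambda(x')<i$ by the choice of $x$. It follows that
\begin{equation}\label{above}
\kappa(x',x)\le i .
\end{equation}
So $b_{i+1}$ sees both $xx'$ and $xw$. As $X_i$ lies in the cone spanned by these two edges, $b_{i+1}$ sees $xy$. If $x$ has no upper neighbour, then it is a highest point of $X_i$. In this case $X_i$ lies in the cone spanned by $xw$ and the eastward ray from $x$, and $b_{i+1}$ is to the right of both. This proves (i).

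Let $z$ be the lower neighbour of $y$ on the chain of $X_{i+1}$. Since $\lambda(y)\ge i+1$, we have $\kappa(y,z)\ge i+2$. Suppose that $x$ lies to the left of $yz$. Then $yz$ is also an edge of the chain of $X_i$. Its endpoints differ from $x$ and are not below $w$, so it lies above $x$ on that chain. Then (\ref{above}) gives $\kappa(y,z)\le i$, a contradiction. So $x$ sees the edge $yz$ of $CH(X_{i+1})$, which proves (ii).

To compute the path, store $X_i$ in the structure of Theorem \ref{hull}, and keep a lower part of the chain, with its labels, on a stack. Initially the stack contains $q$. In round $i$, push upper neighbours for as long as their labels are at least $i$. Then pop the top vertex, which is $y_i$, and delete it. For $i<k$, the remaining stack is a lower part of the next chain, and its labels are unchanged and at least $i+1$. Each point is pushed once. So there are $O(k)$ neighbour queries and $O(k)$ evaluations of $\kappa$, each done by binary search.
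\end{proof}

\begin{lemma}\label{cycle}
If $P$ satisfies Necessary Condition \ref{nc}, then an inner cycle exists and can be constructed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Solve the initial instance by Lemma \ref{dist}. By Lemma \ref{initial}, we may apply Lemma \ref{path} to the edge $e_j$, the set $D_j$ and the $|D_j|+1$ viewpoints $c_i$ with $j+\sigma_j<i\le j+1+\sigma_{j+1}$. Concatenate the $m$ paths into a cycle $C$, numbered so that $x_{j+\sigma_j}=a_j$. Then $C$ visits every point of $P'$ once, and $c_i$ sees $x_{i-1}x_i$ for all $i$.

If $D_j$ is empty, its path is an edge of $K$, which no other edge can cross. Any two other paths lie in regions that are weakly separated by a line, by (S3). Two crossing edges from these paths would both lie on that line, contrary to general position. So $C$ is simple. It visits the vertices of its convex hull in counterclockwise order, so it is oriented counterclockwise.
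\end{proof}

\section{A 4-connected triangulation}\label{sectri}

We call a triangulation of $P$ \emph{admissible} if it has no chord and no 2-chord, and each of its complex triangles has exactly one hull vertex.

\begin{lemma}\label{adm}
From an inner cycle $C$, an admissible triangulation can be constructed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
For $1\le i\le N$, take the triangle $c_ix_ix_{i-1}$ and, if $c_i\ne c_{i+1}$, also the triangle $c_ic_{i+1}x_i$. All these triangles are oriented counterclockwise. In the sum of their oriented boundaries, the segments between $\Gamma$ and $C$ cancel, leaving $\Gamma-C$. So the number of triangles covering a generic point is the winding number of $\Gamma$ about it minus that of $C$. This is $1$ between the two polygons and $0$ elsewhere. Hence the triangles tile the region between $\Gamma$ and $C$. Add any triangulation of the simple polygon $C$. By general position, the result is a triangulation of $P$.

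It has no chord. The hull neighbours of $x_i$ are $c_i$ and $c_{i+1}$, so by (V1) it has no 2-chord. A 3-cycle with two hull vertices is one of the faces $c_ic_{i+1}x_i$, and no 3-cycle has three. A 3-cycle without a hull vertex lies in the polygon $C$, which has no point of $P$ in its interior. So none of these 3-cycles is complex.
\end{proof}

To \emph{flip} an edge whose two faces form a convex quadrilateral is to replace it by the other diagonal. Flips have been used to remove complex triangles from abstract triangulations \cite{mno,bose}, where convexity plays no role. In our setting, the hull vertex of a complex triangle guarantees that a flip is possible.

\begin{lemma}\label{flip}
An admissible triangulation can be made 4-connected by $O(n)$ flips, in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Let $\Delta=cxy$ be a complex triangle of largest area, where $c$ is its hull vertex. No point outside $\Delta$ is adjacent to all of $c$, $x$ and $y$. Otherwise these four points would form a plane $K_4$ whose outer triangle is a larger complex triangle.

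Each side of $\Delta$ has one face inside $\Delta$ and one outside, and these six faces are distinct. Say that a side is \emph{blocked} at an endpoint if the angles of its two faces at that endpoint sum to more than $\pi$. No side is blocked at the hull vertex $c$. At most one side is blocked at $x$, because the angles at $x$ sum to $2\pi$. The same holds at $y$. So some side $e$ is blocked at neither end, and we flip it.

Let $vw$ be the new edge, with $v$ inside $\Delta$ and $w$ outside. Every common neighbour of $v$ and $w$ is a vertex of $\Delta$. Since $w$ is adjacent to both ends of $e$, it is not adjacent to the third vertex. So the only new 3-cycles are the two new faces. The new edge is not a chord, as $v$ is interior. If $w$ is interior, no 2-chord is created. If $w$ is a hull vertex, then $w$ and $c$ have a common neighbour in $\{x,y\}$, so they are consecutive. The hull neighbours of $v$ lie in $\{c,w\}$, so again no 2-chord is created.

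Thus the flip destroys $\Delta$, creates no complex triangle and preserves admissibility. When no complex triangle remains, the triangulation is 4-connected by Lemma \ref{conn}.

Each interior point has at most two hull neighbours. So there are $O(n)$ complex triangles at the start, and they can be listed by scanning the edges $xy$ between interior points and discarding the 3-cycles $cxy$ that are faces. Process them in order of decreasing area, skipping those that have already lost an edge. After sorting, each takes constant time.
\end{proof}

The complete algorithm has the following steps.
\begin{enumerate}
\item[Step 1.] Compute $CH(P)$. If $h=3$, apply Theorem \ref{three}, whose condition is tested by three convex hull computations, and stop.
\item[Step 2.] If $|P'|<3$, report failure. Otherwise compute $K$ and $\mu$, and report failure if $\mu+d<h$ (Lemma \ref{match}).
\item[Step 3.] Form the viewpoints and distribute the deep points among the edges of $K$ (Lemma \ref{dist}).
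\item[Step 4.] Replace each edge of $K$ by a path, obtaining an inner cycle $C$ (Lemmas \ref{path} and \ref{cycle}).
\item[Step 5.] Join each edge of $C$ to its viewpoint, and triangulate the interior of $C$ (Lemma \ref{adm}).
\item[Step 6.] Remove the complex triangles by flips and report the result (Lemma \ref{flip}).
\end{enumerate}
Each step takes $O(n\log n)$ time. We have proved the following theorems. The first is a form of the characterization in \cite{dgr}, and the second is our main result.

\begin{theorem}\label{char}
A set $P$ in general position with $h\ge4$ has a 4-connected triangulation if and only if $|P'|\ge3$ and $\mu+d\ge h$.
\end{theorem}

\begin{theorem}\label{main}
Given $n$ points in general position in the plane, a deterministic algorithm constructs a 4-connected triangulation of them, or reports that none exists, in $O(n\log n)$ time.
\end{theorem}

\section{A lower bound}\label{seclow}

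We use algebraic computation trees with the four arithmetic operations and three-way sign tests. Ben-Or \cite{benor} showed that the inputs in $\mathbb R^k$ that follow a given path of length $T$ in such a tree form a set with $2^{O(T+k)}$ connected components.

\begin{theorem}
Every algebraic computation tree that decides whether $n$ points have a 4-connected triangulation has depth $\Omega(n\log n)$, even if it need only be correct for sets in general position with $h=4$.
\end{theorem}
\begin{proof}
Let $k=\lfloor(n-6)/2\rfloor$ and $L=4k+4$. For $z\in(0,L)^k$ we define a set $P(z)$. Its interior points are
\[
(z_i,z_i^2)\quad\text{and}\quad(z_i+1,(z_i+1)^2+1),\qquad 1\le i\le k,
\]
together with the points of the parabola $y=x^2$ at the abscissae $-2$ and $L+3$, and also at $-1$ if $n$ is odd. We call the second point of each pair \emph{raised}. The hull vertices are the four points $(\pm M,\pm M^2)$, where $M$ is sufficiently large in terms of $L$.

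No three of the fixed points are collinear. Each moving point runs on a parabola, and the line through the $i$th pair has the equation $y=(2z_i+2)x-z_i^2-2z_i$, so it passes through no point for all $z_i$. Hence no triple is collinear for all $z$, and $P(z)$ is in general position for a dense open set of $z$.

For $s<t<u$, the chord of the parabola between the abscissae $s$ and $u$ passes at height $(t-s)(u-t)$ above the parabola at $t$. So the upper boundary of $K$ is the single chord from $-2$ to $L+3$. All edges of $K$ have slopes in $[-4,2L+6]$. Thus the two upper hull vertices see only the upper edge, and the two lower ones see all the other edges. Hence $\mu=3$, and by Theorem \ref{char} the answer is yes exactly when a deep point exists.

Let $g(z)=\min_{i\ne j}|z_i-z_j|$. If $g(z)>3$, each raised point lies below the chord between the two points next to it in the horizontal order, which are on the parabola. Then no point is deep, and the answer is no. If $1<g(z)<2$, take $i,j$ with $z_j-z_i=g(z)$. The $i$th raised point lies above the chord from $z_i$ to $z_j$. So it is deep, and the answer is yes.

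Given a tree of depth $T$, precede it by $O(k)$ steps that test $z\in(0,L)^k$ and compute $P(z)$. For each of the $k!$ orders of the coordinates, choose a $z$ with this order such that $g(z)>3$, the set $P(z)$ is in general position, and no tested rational function vanishes at $z$ unless it vanishes identically. The inputs that follow the same path as $z$ form an open set, on which the tree answers no.

Suppose that two of the chosen inputs lie in one component of such a set. Along a curve between them, $g$ falls from above $3$ to $0$. So the component contains a nonempty open set on which $1<g<2$. This open set contains an input in general position, for which the correct answer is yes, a contradiction. There are at most $3^{T+O(k)}$ paths, so $k!\le2^{O(T+k)}$. Hence $T=\Omega(n\log n)$.
\end{proof}

\section{Concluding remarks}\label{secend}

We have shown that deciding the existence of a 4-connected triangulation and constructing one both have complexity $\Theta(n\log n)$, for point sets in general position.

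We have not removed the assumption of general position, which is also made in \cite{dey,dgr}. An example in \cite{dgr} shows that their matching condition is not sufficient when collinear points are allowed. In our construction, the difficulty is that the points on a line through a corner cannot always be divided between the two sides at that corner. We do not know whether the problem can be solved in polynomial time for arbitrary point sets.

\end{document}
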